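\documentclass[a4paper,envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\usec}[1]{\par\smallskip\noindent\textbf{#1. }}
\newenvironment{apthm}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}
\newcommand{\PPP}{\mathcal P}
\newcommand{\QQQ}{\mathcal Q}
\begin{document}
\title{The Exponent of the Directed Grid Theorem in Minor-Closed Classes is Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The directed grid theorem states that a digraph of sufficiently large directed tree-width contains a large cylindrical grid. Amiri, Kawarabayashi, Kreutzer and Wollan used it to determine which strongly connected digraphs have the Erd\H{o}s-P\'osa property. The order of growth of the function in the grid theorem has remained open, even for planar digraphs.

We determine it, up to a subpolynomial factor, for digraphs whose underlying graph excludes a fixed minor. Directed tree-width $k^{2+o(1)}$ forces a cylindrical grid of order $k$, and $\Omega(k^2)$ is necessary already in the plane. More generally, the threshold for a grid with $p$ cycles and $2q$ radial paths is $(pq)^{1+o(1)}$. Consequently, in these classes every strongly connected digraph with the Erd\H{o}s-P\'osa property has it with a function $k^{1+o(1)}$.
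\end{abstract}

\section{Introduction}

Erd\H{o}s and P\'osa~\cite{EP} proved that a graph without $k$ disjoint cycles can be made acyclic by deleting $O(k\log k)$ vertices. Younger conjectured that some function of $k$ suffices for directed cycles as well, and this was confirmed by Reed, Robertson, Seymour and Thomas~\cite{RRST}. Amiri, Kawarabayashi, Kreutzer and Wollan~\cite{AKKW} showed that the same holds for the butterfly minor models of a strongly connected digraph $H$ exactly when $H$ is a butterfly minor of a cylindrical grid. Their bound comes from the directed grid theorem of Kawarabayashi and Kreutzer~\cite{KK15}: there is a function $f$ such that directed tree-width $f(k)$ forces a cylindrical grid of order $k$.

The original function $f$ is not elementary. Hatzel, Kreutzer, Milani and Muzi~\cite{HKMM} gave an elementary one, and a recent preprint of Campos, Ibiapina, Lopes, Nogueira and Sau~\cite{CILNS} gives a polynomial of degree $20\,031\,568$. For planar digraphs, Hatzel, Kawarabayashi and Kreutzer~\cite{HKK} proved a polynomial bound. According to~\cite{CILNS}, Kreutzer and Schmidt have announced an improvement of it to $O(k^4\log^{12}k)$. For digraphs with an excluded undirected minor the grid theorem was first proved in~\cite{KK14}, and we know of no bound for them better than the general one.

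For undirected graphs with an excluded minor the question is settled: the dependence is linear, by a theorem of Demaine and Hajiaghayi~\cite{DH}. Our main result is the directed counterpart of their theorem. We write $W_{p,q}$ for the cylindrical wall with $p$ cycles and $2q$ radial paths and $G_{p,q}$ for the corresponding grid (see Section~\ref{sec:grids}). A digraph is \emph{$K_t$-minor-free} if its underlying graph is.

\begin{apthm}{thm:main}
There is a constant $c$, and for every $t$ a constant $c_t$, such that for all $p,q\ge2$ every $K_t$-minor-free digraph of directed tree-width at least $c_t\,pq\,2^{c\sqrt{\log(pq)}}$ contains $W_{p,q}$ as a topological minor, and hence $G_{p,q}$ as a butterfly minor.
\end{apthm}

A simple example shows that this is optimal, for all $p$ and $q$, up to the subpolynomial factor.

\begin{apthm}{thm:lower}
For all $p,q\ge2$ there is a planar digraph of directed tree-width at least $\lfloor pq/2\rfloor-1$ which does not contain $G_{p,q}$ as a butterfly minor.
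\end{apthm}

So the exponent of the directed grid theorem is exactly two in every proper minor-closed class that contains the planar graphs. Taking $q$ constant, we also obtain the optimal exponent for the theorem of~\cite{AKKW} in these classes.

\begin{apthm}{thm:ep}
Let $H$ be a strongly connected butterfly (topological) minor of a cylindrical grid (wall), and let $t$ be fixed. Every $K_t$-minor-free digraph contains $k$ disjoint butterfly (topological) models of $H$, or a set of at most $k\,2^{O(\sqrt{\log k})}$ vertices meeting all of them.
\end{apthm}

The main difficulty is present in the plane. Two undirected linkages which cross in a disc can be rerouted to form a grid. Two directed linkages cannot always be rerouted in this way, because they may cross repeatedly in opposite orders and enclose nests of directed cycles of all sizes. We view these nests as hills and valleys of a height function. If there are few wide ones, we route along the level sets of the function. If there are many, then one linkage crosses the other back and forth many times, and we route along that linkage instead. Either way, a network of width $O(rw)$ splits into an $r\times r$ array of networks of width $w$ (Lemma~\ref{lem:split}). The loss does not depend on $r$, so the step can be iterated.

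Several ingredients come from earlier work. The passage to an Eulerian digraph of small degree is due to Chekuri, Ene and Pilipczuk~\cite{CEP}. Reading paths off distances in the planar dual is classical~\cite{Hassin}. Our chains are paths of well-linked sets in the sense of~\cite{HKMM}, which go back to~\cite{CC}. Minimal linkages are used as in~\cite{KK15}, and closing a planar structure by a monotone linkage is an idea from~\cite{RRST}.

\section{Preliminaries}

Digraphs are finite and may have parallel edges. Paths are directed unless stated otherwise. The degree of a vertex is the sum of its in-degree and out-degree. A digraph is \emph{Eulerian} if these two numbers agree at every vertex. A \emph{linkage} is a set of vertex-disjoint paths. Logarithms are binary.

A \emph{refinement} of a digraph is obtained by repeatedly subdividing edges and adding parallel copies of edges. If a refinement contains a subdivision of a digraph whose underlying graph is simple and cubic, then so does the original digraph. Indeed, such a subdivision never uses two parallel edges, and a vertex of degree two is never one of its branch vertices. The same holds for undirected subdivisions. We therefore pass to refinements freely, and ``contains'' is always meant up to refinement.

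For an edge $e$ of a plane digraph, $e^+$ is the face on its left and $e^-$ the face on its right. A curve crosses $e$ \emph{positively} if it passes from $e^-$ to $e^+$, and \emph{negatively} otherwise. Whenever we count crossings, curves avoid the vertices. The \emph{length} of a curve is its number of crossings.

\begin{lemma}\label{lem:dual}
Let a digraph of maximum degree at most $\Lambda$ be drawn in a rectangle. Suppose that every curve from the left side to the right side has at least $n$ positive and at least $n$ negative crossings. Then there is a linkage of order $\lfloor n/\Lambda\rfloor$ from the top side to the bottom side, and one from the bottom side to the top side.
\end{lemma}
\begin{proof}
Let $\pi(f)$ be the least number of positive crossings of a curve from the left side to the face $f$. Then $\pi(e^+)-\pi(e^-)\in\{0,1\}$ for every edge $e$ between two faces. For $1\le j\le n$, the union of the faces with $\pi\ge j$ contains the right side, avoids the left side, and lies to the left of every edge separating it from the other faces. Hence these edges contain a path from the top to the bottom. Two such paths are disjoint if their indices differ by at least $\Lambda$. Counting negative crossings gives the other linkage.\qed
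\end{proof}

A \emph{$z$-twist} in a sequence of distinct numbers is a subsequence ordered like $2,1,4,3,\dots,2z,2z-1$. A \emph{reversed $z$-twist} is ordered like the reverse of this sequence. The next lemma is a weak form of a result in~\cite{HV}.

\begin{lemma}\label{lem:perm}
A sequence of length $n$ with no $z$-twist and no reversed $z$-twist has a monotone subsequence of length $\Omega_z(n)$.
\end{lemma}
\begin{proof}
Let $z_1$ and $z_2$ be the largest parameters of a twist and of a reversed twist. We use induction on $z_1+z_2$. If one of them is zero, the sequence is monotone. Otherwise divide the plot of the sequence into four quadrants at the median position and the median value. Two opposite quadrants contain at least $n/4-1$ points each. By symmetry, let them be the lower left and the upper right one. Twists in these quadrants can be concatenated. So either one of the two is increasing, or both have a smaller value of $z_1$ and induction applies.\qed
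\end{proof}

\section{Directed Grids, Directed Tree-Width and Excluded Minors}\label{sec:grids}

\usec{Directed Grids}
The \emph{cylindrical grid} $G_{p,q}$ consists of $p$ concentric cycles, all oriented in the same way, and $2q$ disjoint radial paths, directed alternately outwards and inwards. Each radial path meets each cycle in one vertex, and there are no other vertices. The \emph{cylindrical wall} $W_{p,q}$ arises by replacing each vertex of degree four by an edge, whose tail receives the incoming edges and whose head sends the outgoing ones. For $p=q=k$ these are the grid and the wall of order $k$. For $p,q\ge2$ the underlying graph of $W_{p,q}$ is simple, cubic and triangle-free. Butterfly minors, topological minors and their models are defined as in~\cite{AKKW}. The grid is a butterfly minor of the wall.

\usec{Directed Tree-Width}
We need only two facts about directed tree-width. A \emph{haven of order $n$} assigns to every set $Z$ of fewer than $n$ vertices a strong component $\beta(Z)$ of $D-Z$, so that $\beta(Z)\subseteq\beta(Z')$ whenever $Z'\subseteq Z$. First, a haven of order $n$ forces directed tree-width at least $n-1$~\cite{JRST}. Second, a digraph of directed tree-width at least $N$ has a set $T$ of $\Omega(N)$ vertices such that any two disjoint subsets $A,B\subseteq T$ of equal size are joined by a linkage of order $|A|$ from $A$ to $B$~\cite{Reed}.

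The following lemma is essentially from~\cite{CEP}.

\begin{lemma}\label{lem:euler}
A digraph of directed tree-width at least $N$ has a subgraph which, after adding parallel edges, is Eulerian, has maximum degree $O(\log^2N)$ and has undirected tree-width $\Omega(N/\log^2N)$.
\end{lemma}
\begin{proof}
Take $T$ as above, of even size $\Theta(N)$. By the cut-matching theorem~\cite{KRV}, one can adaptively choose $O(\log^2N)$ bisections $(A,B)$ of $T$ such that, whichever perfect matchings between $A$ and $B$ are supplied, their union has edge expansion $\Omega(1)$. Supply each matching by a linkage from $A$ to $B$, and add a linkage from $B$ to $A$. The union of all these linkages, with multiplicities, is Eulerian and has the stated degree. A balanced separator for $T$ in it meets $\Omega(N)$ of the paths, and each vertex lies on $O(\log^2N)$ of them.\qed
\end{proof}

\usec{Excluded Minors}
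We use the structure theorem of Robertson and Seymour~\cite{GM16}; see~\cite{DKMW} for this form.

\begin{theorem}\label{thm:structure}
For every $t$ there is an $\alpha$ with the following property. Let $G$ be a $K_t$-minor-free graph with a tangle of order at least $\alpha$. Then there are a set $A$ of at most $\alpha$ vertices, a surface of Euler genus at most $\alpha$, and a decomposition of $G-A$ into edge-disjoint subgraphs, called \emph{cells}, such that:
\begin{enumerate}
\item Each cell has a set of \emph{nodes}, which includes all vertices it shares with other cells. Nodes are points of the surface. Each cell has a disc with its nodes on the boundary, and these discs meet only in common nodes.
\item All cells have at most three nodes, except for at most $\alpha$ \emph{vortices}. A vortex with nodes $v_1,\dots,v_n$, in the order of its disc, has a path decomposition $X_1,\dots,X_n$ with $v_i\in X_i$ and $|X_i\cap X_{i+1}|\le\alpha$.
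\item No non-vortex cell and no bag $X_i$ contains, together with $A$, the large side of a separation in the tangle.
\end{enumerate}
\end{theorem}

We also use three standard facts about undirected graphs.
\begin{itemize}
\item[(U1)] A $K_t$-minor-free graph of tree-width $n$ contains a wall of order $\Omega_t(n)$~\cite{DH}. If a wall is embedded in a fixed surface, then all but boundedly many of any family of well-separated subwalls lie in pairwise disjoint discs bounded by their perimeters~\cite{MT}.
\item[(U2)] Suppose that a graph drawn in a rectangle has $m$ disjoint paths from left to right and $n$ disjoint paths from bottom to top. Then it has an $m\times n$ grid minor whose rows have the same ends as the former paths. (Choose the two families with minimal union.)
\item[(U3)] For every $t$, a sufficiently large square grid has a $K_t$ minor once both diagonals are added to every face of its middle column~\cite{KTW}.
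\end{itemize}

\section{Routing in Planar Networks}\label{sec:planar}

A \emph{network} is a digraph with disjoint sets of \emph{inputs}, of in-degree zero, and \emph{outputs}, of out-degree zero. It is \emph{planar} if it is drawn in a rectangle, with the inputs on the left side, the outputs on the right side, and nothing else on the boundary. Inputs and outputs are then numbered from bottom to top, and every linkage from inputs to outputs preserves this order.

\begin{definition}
A \emph{mixer of width $w$} is a network with $w$ inputs and $w$ outputs in which any $j$ inputs are joined to any $j$ outputs by a linkage of order $j$. A \emph{$(w,\ell)$-chain} is a sequence $M_1,\dots,M_\ell$ of mixers of width $w$ which are disjoint except that the outputs of $M_i$ are the inputs of $M_{i+1}$. It is a chain \emph{in} a network $N$ if it is contained in $N$, starts at inputs of $N$ and ends at outputs of $N$.
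\end{definition}

By Menger's theorem, a network is a mixer if no set of fewer than $j$ vertices separates $j$ inputs from $j$ outputs. Every mixer of a chain in a planar network is itself a planar network: link it to the two sides through the other mixers, and contract the linking paths.

Let $L_1,\dots,L_n$ be a linkage from inputs to outputs, numbered from bottom to top. A \emph{switch at $i$} consists of a path from $L_i$ to $L_{i+1}$ and a path from $L_{i+1}$ to $L_i$, disjoint from each other and internally disjoint from the linkage. On both $L_i$ and $L_{i+1}$ the end of the first path must precede the end of the second.

\begin{definition}
An \emph{$m$-array} is a linkage of order $2m$ from inputs to outputs, together with pairwise disjoint switches $S_{x,y}$ for $1\le x,y\le m$, where $S_{x,y}$ is a switch at $m-x+y$. If $x\le x'$, $y\le y'$ and $(x,y)\ne(x',y')$, then $S_{x,y}$ must precede $S_{x',y'}$ on every path of the linkage which both meet.
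\end{definition}

The indices of two switches that meet a common path are always comparable in this way. This section is devoted to the following theorem.

\begin{theorem}\label{thm:array}
There is a constant $c$ such that, for all $m\ge2$, every planar mixer of width at least $m\,2^{c\sqrt{\log m}}$ contains an $m$-array.
\end{theorem}

\subsection{Corridors}

In a planar network, the \emph{top} and \emph{bottom} faces are those containing the top and bottom sides. All other faces are \emph{inner}. A \emph{left} face contains the boundary segment between two consecutive inputs. \emph{Right} faces are defined in the same way for outputs.

\begin{definition}
A \emph{$w$-corridor} is a planar network of maximum degree at most four, with $2w$ inputs and $2w$ outputs, all of degree one, such that
\begin{enumerate}
\item there are $2w$ edge-disjoint paths from the inputs to the outputs, and
\item there is a function $\eta$ on the inner faces, with values in an interval of length $40w$, such that $\eta(e^+)=\eta(e^-)+1$ whenever both sides of $e$ are inner.
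\end{enumerate}
Its \emph{length} is the least length of a curve from a left face to a right face that uses only inner faces.
\end{definition}

By the second condition, the numbers of positive and negative crossings of a curve through inner faces differ by at most $40w$.

\begin{lemma}\label{lem:corridor}
Let $w\ge2$. A $w$-corridor of length at least $220w\ell$ contains a $(w,\ell)$-chain from its even-numbered inputs to its even-numbered outputs.
\end{lemma}
\begin{proof}
Let $\rho(f)$ be the least number of positive crossings of a curve from the bottom face to $f$. By the first condition, $\rho$ is $2w$ on the top face. Hence it is $j$ on the $j$-th left face and on the $j$-th right face. The edges with $\rho(e^-)=j-1$ and $\rho(e^+)=j$ therefore contain a path from input $j$ to output $j$. Let $R_i$ be such a path for $j=2i$. Around a vertex $\rho$ varies by at most two, so $R_1,\dots,R_w$ are disjoint.

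For an edge $e$ of $R_w$, take a curve from the bottom face to $e^-$ which attains $\rho(e^-)$ and repeats no face. Extend it to $e$ and call the result $\gamma(e)$. The function $\rho$ never decreases along this curve, so it meets each $R_i$ exactly once. Its part in the inner faces has at most $2w$ positive crossings, and hence length at most $44w$.

Let $X(f)$ be the distance of $f$ from the left faces, measured through inner faces. As $e$ runs along $R_w$, the value $X(e^-)$ goes from $0$ to at least $220w\ell$ in steps of at most two. Choose edges $e_0,\dots,e_\ell$, in this order on $R_w$, with $220wi\le X(e_i^-)\le220wi+2$. The curves $\gamma(e_i)$ share no inner face, and we draw them disjointly.

Consider the rectangle bounded by $R_1$, $R_w$, $\gamma(e_{i-1})$ and $\gamma(e_i)$. A curve from its left side to its right side has length at least $220w-2-88w\ge88w$. So it has at least $24w$ crossings of each sign. By Lemma~\ref{lem:dual} the rectangle contains $w$ disjoint paths from $R_1$ to $R_w$, and $w$ disjoint paths from $R_w$ to $R_1$. Let $M_i$ consist of these paths and the segments of $R_1,\dots,R_w$ in the rectangle, subdividing edges where they meet the two curves.

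Given $j$ inputs and $j$ outputs of $M_i$, a set of fewer than $j$ vertices misses the segment of one of the inputs, the segment of one of the outputs, and one transversal path in each direction. So it does not separate them, and $M_i$ is a mixer. It remains to add the initial parts of $R_1,\dots,R_w$ to $M_1$ and their final parts to $M_\ell$.\qed
\end{proof}

\subsection{Splitting a Mixer}\label{sec:split}

We first set up notation that is used again in Section~\ref{sec:close}. Consider a planar network with $2m$ inputs and $2m$ outputs which is the union of two linkages $\PPP$ and $\QQQ$. Here $\PPP$ joins the lower $m$ inputs to the upper $m$ outputs, and $\QQQ$ joins the upper $m$ inputs to the lower $m$ outputs. We double the common edges, so that the two linkages are edge-disjoint. The maximum degree is at most four.

For a face $f$, let $a(f)$ and $b(f)$ be the numbers of paths of $\PPP$ and of $\QQQ$, respectively, that lie below $f$. The \emph{height} of $f$ is
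\[h(f)=a(f)+b(f).\]
Then $h(e^+)=h(e^-)+1$ for every edge $e$. For $j\le m$, we have $(a,b)=(j,0)$ on the $j$-th left face and $(a,b)=(0,j)$ on the $j$-th right face.

The edges with $h(e^+)=j$ contain a path from input $j$ to output $j$. We fix one and call it the $j$-th \emph{strand}. Strands are edge-disjoint and do not cross. They are vertex-disjoint if their numbers differ by at least two.

Fix $w\ge2$ and let $\phi=2w$. For $s\le m-\phi$, the \emph{strip} $\Sigma_s$ is the closed region between the strands $s+1$ and $s+\phi$. Since $h$ varies by at most two around a vertex,
\begin{equation}\label{eq:boundary}
s-\phi\le h(f)\le s+2\phi\quad\text{for every face $f$ touching the boundary of }\Sigma_s.
\end{equation}
Inside the strip the height may be much larger or much smaller. This is all that prevents a strip from being a long corridor.

\begin{lemma}\label{lem:split}
There is an integer $C$ such that, for all $r\ge1$ and $w\ge2$, every planar mixer of width at least $Crw$ contains $r$ disjoint $(w,r)$-chains.
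\end{lemma}
\begin{proof}
We may assume that the width is even, say $2m$. Choose $\PPP$ and $\QQQ$ as above and delete everything else. Put $\mu=m/\phi$, which we may assume to be large. By Lemma~\ref{lem:corridor}, it suffices to find $\mu/240$ disjoint $w$-corridors, each of length at least $m/240$, whose inputs and outputs are inputs and outputs of the mixer.

We use the strips $\Sigma_s$ for which $s$ is a multiple of $2\phi$ and $m/2\le s\le m-\phi$. They are disjoint, and their number is between $\mu/5$ and $\mu$. For $0\le i\le\mu-1$, the \emph{band} $B_i$ is the closed region between the paths number $i\phi+1$ and $(i+1)\phi$ of $\PPP$. The bands are disjoint too, and the faces in $B_i$ are those with $i\phi<a<(i+1)\phi$.

A \emph{hill} of $\Sigma_s$ is a component, in the dual graph, of the set of faces with $h\ge s+4\phi$ which meets $\Sigma_s$. A \emph{valley} is defined in the same way using $h\le s-3\phi$. By~\eqref{eq:boundary}, the hills and valleys of $\Sigma_s$ lie entirely inside it. A hill or valley \emph{spans} $B_i$ if it contains a face with $a\le i\phi$ and a face with $a\ge(i+1)\phi$. It is \emph{wide} if it spans some band, and \emph{narrow} otherwise.

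\medskip\noindent\emph{Claim 1. On a narrow hill of $\Sigma_s$ we have $h\le s+6\phi$, and on a narrow valley $h\ge s-5\phi$.}

On a narrow hill $a$ varies by less than $2\phi$. From any face $f$ of the hill there is a curve to the top face along which $b$ never decreases. Let $f'$ be its first face outside the hill. Then $h(f')<s+4\phi$, $b(f')\ge b(f)$ and $a(f')\ge a(f)-2\phi$. This gives the bound for hills, and valleys are symmetric.

\medskip
Call a strip \emph{good} if its hills and valleys together span at most $\mu/12$ bands.

\medskip\noindent\emph{Claim 2. A good strip contains a $w$-corridor of length at least $m/4$.}

Take the part of the digraph in $\Sigma_s$, and delete every edge that has both sides in a wide hill or both sides in a wide valley. Each wide hill or valley becomes one face, and the $\phi$ strands survive. Set $\eta=s+4\phi$ on the wide hills, $\eta=s-3\phi$ on the wide valleys, and $\eta=h$ elsewhere. By Claim~1 this gives a corridor.

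Along a curve from a left face to a right face of the corridor, $a$ goes from more than $m/2$ to $0$. So for each $j<m/2$ the curve crosses an original edge between the values $j+1$ and $j$. If this edge has been deleted, then $j$ and $j+1$ are both values of $a$ on a wide hill or valley. In that case $[j,j+1]\subseteq[(i-1)\phi,(i+2)\phi]$ for some spanned band $B_i$. This happens for at most $3\phi\cdot\mu/12=m/4$ values of $j$, and the claim follows.

\medskip\noindent\emph{Claim 3. If a band $B_i$ is spanned by hills or valleys of $n$ different strips, then it contains a $w$-corridor of length at least $n\phi$.}

Let $\psi_s$ be the continuous function which vanishes on $[s-(i+2)\phi,\ s-(i-2)\phi]$, has slope one on the two adjacent intervals of length $\phi$, and is constant beyond them. For a face $f$ in $B_i$, put
\[
g(f)=\begin{cases}\psi_s(b(f))&\text{if $f$ lies in one of our strips $\Sigma_s$,}\\0&\text{otherwise.}\end{cases}
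\]
Recall that $b=h-a$ and that $i\phi<a<(i+1)\phi$ in the band. By~\eqref{eq:boundary}, $g$ vanishes on all faces touching the boundary of a strip. Moreover, $g=\phi$ on hills and $g=-\phi$ on valleys. Consequently $g$ does not change across an edge of $\PPP$ inside the band, and $g(e^+)-g(e^-)\in\{0,1\}$ for every edge $e$ of $\QQQ$ in the band.

Take the part of the digraph in $B_i$ and delete the edges of $\QQQ$ across which $g$ does not change. The result is a $w$-corridor, with $\eta=a+g$.

A curve from a left face to a right face of this corridor meets every hill and valley that spans $B_i$, because each of them contains a curve across the band. So in each of the $n$ strips it passes from $g=0$ to $|g|=\phi$. In doing so it crosses at least $\phi$ undeleted edges of that strip. This proves the claim.

\medskip
If at least half of the strips are good, we are done by Claim~2. Otherwise there are at least $\mu^2/120$ pairs of a strip and a band spanned in that strip. There are at most $\mu$ strips and at most $\mu$ bands. So at least $\mu/240$ bands are each spanned in at least $\mu/240$ strips, and we are done by Claim~3.\qed
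\end{proof}

\begin{proof}[of Theorem~\ref{thm:array}]
Fix $r\ge2$ and put $n_d=2(4Cr)^d$. We prove the following statement by induction on $d$.
\begin{quote}
Every planar $(n_d,4r)$-chain $M_1,\dots,M_{4r}$ contains an $r^d$-array between any prescribed $2r^d$ inputs and $2r^d$ outputs.
\end{quote}
For $d=0$, take two disjoint paths through the chain. A path in $M_1$ from the lower input to the upper output contains the first half of a switch. A path in $M_3$ from the upper input to the lower output contains the second half.

Let $d\ge1$ and $u=r^{d-1}$. Divide the $2ru$ paths to be constructed into $2r$ blocks of $u$ consecutive paths. Divide the index set of the switches into $r\times r$ squares of side $u$. The switches in the square $(x,y)$ should form a $u$-array on the blocks $r-x+y$ and $r-x+y+1$. We construct them in round $x+y-1$. There are $2r-1$ rounds, and the squares of one round use disjoint pairs of blocks.

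Round $i$ takes place in $M_{2i}$. By Lemma~\ref{lem:split}, this mixer contains $4r$ disjoint $(n_{d-1},4r)$-chains. Within each of them every input reaches every output, so by planarity they are ordered from bottom to top. Assign one chain to each pair of blocks used in the round, and one to each remaining block, respecting this order. In a chain assigned to a pair take a $u$-array, by induction. In a chain assigned to a single block take a linkage of order $u$.

The remaining mixers join these linkages to each other and to the prescribed inputs and outputs. All linkages preserve the order, so the result is an $ru$-array. This completes the induction.

Now take $d=\lceil\sqrt{\log m}\,\rceil$ and $r=2^d$, so that $r^d\ge m$. By Lemma~\ref{lem:split}, a planar mixer of width $n_{d+1}=m\,2^{O(\sqrt{\log m})}$ contains an $(n_d,4r)$-chain. Hence it contains an $r^d$-array, and this contains an $m$-array.\qed
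\end{proof}

\section{The Grid Theorem for Minor-Closed Classes}

We now prove our main result.

\begin{theorem}\label{thm:main}
There is a constant $c$, and for every $t$ a constant $c_t$, such that for all $p,q\ge2$ every $K_t$-minor-free digraph of directed tree-width at least $c_t\,pq\,2^{c\sqrt{\log(pq)}}$ contains $W_{p,q}$ as a topological minor, and hence $G_{p,q}$ as a butterfly minor.
\end{theorem}

A \emph{return} of a planar network is a linkage from all its outputs to all its inputs which is otherwise disjoint from the network. It is \emph{increasing} if it preserves the order, \emph{decreasing} if it reverses it, and \emph{monotone} in either case. The proof has two parts. We first find a wall in a planar mixer with a monotone return, and then we find such a mixer.

\subsection{From a Planar Mixer to a Wall}\label{sec:close}

\begin{lemma}\label{lem:wall}
A $pq$-array together with an increasing return contains a subdivision of $W_{p,q}$.
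\end{lemma}
\begin{proof}
Let $m=pq$. The return closes each of $L_m,\dots,L_{m+p-1}$ into a cycle. For $x=1,p+1,\dots,(q-1)p+1$, take the first paths of the switches $S_{x,x},\dots,S_{x,x+p-2}$ and the second paths of the switches $S_{x,x+p-2},\dots,S_{x+p-2,x+p-2}$. The former give a radial path from $L_m$ to $L_{m+p-1}$, and the latter a radial path back. These $2q$ radial paths appear in the same order on all the cycles.\qed
\end{proof}

Theorem~\ref{thm:array} gives no control over the inputs and outputs of the array. To close it up we need a second mixer, in series with the first.

\begin{lemma}\label{lem:close}
Let $w\ge8$ be such that every planar mixer of width $\lfloor w/2\rfloor$ contains a $pq$-array. Then a planar mixer of width at least $3\cdot10^6w$, together with a monotone return, contains a subdivision of $W_{p,q}$.
\end{lemma}
\begin{proof}
Let $m=1000w$ and $M=1001m$. Keep only $2M$ paths of the return, and the inputs and outputs they use. Let $\QQQ^*$ be a linkage which joins input $M+j$ to output $j$ for $1\le j\le M$. Put $J=\{501+1001i:0\le i<m\}$, and let $\QQQ$ consist of the paths of $\QQQ^*$ with $j\in J$. Let $\PPP=\{P_1,\dots,P_m\}$ be a linkage from the inputs $J$ to the outputs $M+J$, with as few edges outside $\QQQ^*$ as possible.

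The set $J\cup(M+J)$ is invariant under reversal. So $\PPP\cup\QQQ$ is a planar network with a monotone return. We renumber its inputs and outputs and use the notation of Section~\ref{sec:split}. Let $s=m/2$.

\medskip\noindent\emph{Case 1: $|h-s|\le20w$ on all faces of $\Sigma_s$.}
Then $\Sigma_s$ is a $w$-corridor. Its length is at least $s$, because $a$ drops from more than $s$ to $0$ across it. By Lemma~\ref{lem:corridor} it contains a chain $M_1,M_2$ whose inputs and outputs both have the numbers $s+2,s+4,\dots,s+2w$.

This chain has an increasing return. That is clear if the given return is increasing. Otherwise follow the return from output $i$ to input $2m+1-i$, then the strand $2m+1-i$, and then the return again. These strands are disjoint from each other and from $\Sigma_s$.

Now take a $pq$-array in $M_2$. Follow the return from its outputs, and continue through $M_1$ to its inputs. Lemma~\ref{lem:wall} applies.

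\medskip\noindent\emph{Case 2: some face of $\Sigma_s$ has $|h-s|>20w$.}
We treat the case $h>s+20w$; the other is symmetric. Let $f$ be a highest face of $\Sigma_s$, and put $\alpha=a(f)$ and $\beta=b(f)$. Call a point \emph{low} if all faces incident with it have height at most $s+4w$. By~\eqref{eq:boundary}, every curve from $f$ to the boundary of the rectangle contains a low point.

The face $f$ lies to the left of all its edges, so its boundary contains a directed cycle. Hence it contains an edge $e$ of $\PPP$ which is not used by $\QQQ^*$. Necessarily $e\in P_\alpha$. By the choice of $\PPP$ and Menger's theorem, there is a set $Z$ of $m-1$ vertices which separates the inputs of $\PPP$ from its outputs in $(\PPP\cup\QQQ^*)-e$. This set has one vertex on each $P_i$ with $i\ne\alpha$. That vertex divides $P_i$ into a \emph{prefix} and a \emph{suffix}, and $e$ divides $P_\alpha$ in the same way.

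Let $U$ be the set of vertices reachable from the inputs of $\PPP$ in $(\PPP\cup\QQQ^*)-e-Z$. Apart from the vertices of $Z$, the prefixes lie in $U$ and the suffixes avoid $U$. A path of $\QQQ^*$ which avoids $Z$ never leaves $U$ after entering it.

Follow $P_\alpha$ from $e$, in either direction, to a low point. The faces there have $a\ge\alpha-1$, and hence $b\le s+4w-\alpha+1<\beta-4w$. So both the prefix and the suffix of $P_\alpha$ meet all paths of $\QQQ^*$ between the paths number $\beta-4w$ and $\beta$ of $\QQQ$. There are more than $4000w$ such paths. Choose $w$ of them which avoid $Z$, and let $Q$ be any of these.

Go from $e$ along the suffix of $P_\alpha$ to its first vertex on $Q$, and then backwards along $Q$ to its input. Every point of this curve lies on or above $Q$, so it is incident with a face with $b\ge\beta-4w$. At a low point of the curve, that face has $a\le\alpha-12w$. Hence this part of $Q$ meets each of $P_{\alpha-1},\dots,P_{\alpha-w}$. It avoids $U$, so it meets their suffixes. In the same way, go backwards along the prefix of $P_\alpha$ to $Q$, and then forwards along $Q$. This shows that the part of $Q$ in $U$ meets the prefixes of these $w$ paths.

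Cut each chosen path $Q$ at a new vertex on the edge by which it enters $U$. Let $M_1$ be the union of their final parts and the prefixes of $P_{\alpha-1},\dots,P_{\alpha-w}$. Let $M_2$ be the union of their initial parts and the suffixes of the same paths. By Menger's theorem and the previous paragraph, $M_1$ is a mixer from the new vertices to $w$ vertices of $Z$, and $M_2$ is a mixer from these back to the new vertices. The two mixers have no other common vertices.

Both mixers lie in the same plane digraph and remain weakly connected when the common vertices are deleted. So a closed curve through the common vertices separates them. On this curve, choose $\lfloor w/2\rfloor$ inputs and $\lfloor w/2\rfloor$ outputs of $M_1$ which lie on two disjoint arcs. With these terminals $M_1$ is a planar mixer, so it contains a $pq$-array. The mixer $M_2$ supplies a return for the array, which is increasing by planarity. Again Lemma~\ref{lem:wall} applies.\qed
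\end{proof}

\subsection{Finding a Planar Mixer}

\begin{lemma}\label{lem:find}
Let $D$ be a $K_t$-minor-free digraph of directed tree-width at least $N$. There is a digraph $D'$ such that
\begin{enumerate}
\item $D'$ contains a planar mixer of width $\Omega_t(N/\log^{O(1)}N)$ with a monotone return, and
\item if $D'$ contains a subdivision of $W_{p,q}$ with $p,q\ge2$, then so does $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Implicit constants in this proof may depend on $t$, and $N$ is large. By Lemma~\ref{lem:euler} we may assume that $D$ is connected and Eulerian, with maximum degree $\Delta=O(\log^2N)$ and undirected tree-width $\Omega(N/\log^2N)$. Apply Theorem~\ref{thm:structure} to a tangle of maximum order.

\medskip\noindent\emph{Step 1: the digraph $D'$.}
A \emph{piece} is a component of a non-vortex cell minus its nodes, together with its edges to the nodes. Let $K$ be a piece whose interior has no neighbour in $A$. Its edges can be decomposed into directed trails which start and end at nodes and have no node in between. Replace every such trail by a single edge, and discard loops.

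We can arrange that the new edges weakly connect the nodes of $K$. If they do not, then some node $x$ is an end of closed trails only, because there are at most three nodes. One of these trails shares an interior vertex with a trail avoiding $x$. Exchanging their final parts reduces the number of components.

Let $D'$ be the result of doing this for all such pieces. It is Eulerian. Consider a subdivision in $D'$ of a digraph whose underlying graph is simple, cubic and triangle-free. It uses at most two edges from each piece. A single edge can be replaced by a path in the piece. Two edges with a common head or a common tail can be replaced by an in-branching or an out-branching. Finally, suppose that it uses $xy$ and $yz$. If $y$ has no other edge in the subdivision, we use a path from $x$ to $z$. If it has another incoming edge, we use an in-branching from $x$ and $y$ to $z$. If it has another outgoing edge, we use an out-branching from $x$ to $y$ and $z$. This proves the second assertion.

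Since pieces are connected, the same holds for undirected subdivisions. Some cubic triangle-free graph has a $K_t$ minor. Hence all refinements of $D'$ are $K_{t'}$-minor-free, for some $t'$ depending only on $t$.

\medskip\noindent\emph{Step 2: a digraph on the surface.}
Let $\Gamma$ be the digraph on the nodes formed by the new edges and by the edges between nodes in non-vortex cells. We add \emph{virtual} edges along each vortex. By the bound on $|X_i\cap X_{i+1}|$, the net number of edges leaving $v_1,\dots,v_i$ within the vortex is $O(\Delta)$ in absolute value. Join $v_i$ and $v_{i+1}$ by $O(\Delta)$ edges, at least one in each direction, so that the net number from $v_i$ to $v_{i+1}$ equals this value.

The digraph $\Gamma$ is embedded in the surface and has maximum degree $O(\Delta)$. We \emph{mark} the nodes adjacent to $A$, the nodes of the pieces that were not replaced, the last node of each vortex, and a point of the face inside each vortex disc. There are $O(\Delta)$ marks, and in-degree equals out-degree at every unmarked node.

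Take a tree decomposition of $\Gamma$. Add to each bag the neighbours of its members and all marked nodes, then the two adhesion sets of $X_i$ for each vortex node $v_i$ now in the bag, and finally $A$. Attaching the pieces and the sets $X_i$ as leaves gives a tree decomposition of $D$. By Theorem~\ref{thm:structure} the tangle does not point to any of these leaves. Hence $\Gamma$ has tree-width $\Omega(N/\log^{O(1)}N)$.

By (U1), for some $R=\Omega(N/\log^{O(1)}N)$ there is a disc without marks and virtual edges which contains disjoint concentric undirected cycles $C_0,\dots,C_{3R}$ of $\Gamma$, and $3R$ disjoint undirected paths from the innermost cycle $C_0$ to $C_{3R}$. Let $d(f)$ be the least length of a curve from the inside of $C_0$ to the face $f$. Take a shortest curve from the inside of $C_0$ to the outside of $C_{3R}$, and let $\gamma$ be its initial part of length $R$. The \emph{middle} of $\gamma$ is the part with $R/16\le d\le15R/16$.

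\medskip\noindent\emph{Claim. Let a curve $\delta$ leave the middle of $\gamma$ on one side, at $d=i$, and first return to $\gamma$ in its middle from the other side, at $d=j$. Then $\delta$ has length at least $|i-j|+R/8$. If it leaves the inside of $C_{3R}$, its length is at least $4R$.}

If $\delta$ reaches a face with $d=0$ or $d\ge R$, its length is at least $i+j$ or $2R-i-j$, which suffices. Otherwise $\delta$ and a part of $\gamma$ form a closed curve which separates $C_0$ from $C_{3R}$. This closed curve crosses all $3R$ radial paths, so $\delta$ has length at least $2R$. The last assertion follows by counting crossings with the concentric cycles.

\medskip\noindent\emph{Step 3: parallel strands.}
Put $\bar d=\min(d,R)$. For $\varepsilon\in\{1,-1\}$, replace every edge $e$ in the disc by
\[1+\varepsilon\bigl(\bar d(e^+)-\bar d(e^-)\bigr)\in\{0,1,2\}\]
parallel copies. This does not change the difference between in-degree and out-degree at any vertex. Let $\Gamma_1$ and $D_1$ be the digraphs obtained in this way from $\Gamma$ and $D'$. All edges of $\Gamma_1$ that cross $\gamma$ do so in the same direction, and we choose $\varepsilon$ so that there are at least $R$ of them. Let $\Lambda=O(\Delta)$ bound the degrees in all four digraphs.

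At each unmarked node of $\Gamma_1$, pair the incoming with the outgoing edges without crossings, by repeatedly pairing two that are adjacent in the cyclic order. If nodes are drawn as small discs, this turns $\Gamma_1$ into a system of disjoint curves. Of the curves leaving $\gamma$, at most $O(\Delta^2)$ reach a marked node before they return to $\gamma$. The others, up to their first return, are called \emph{strands}. At least $R/4$ strands have both ends in the middle of $\gamma$.

Cut the surface along $\gamma$ and along the strands. By Euler's formula, all but $O(1)$ sides of strands lie on regions that are rectangles, bounded by two strands and one segment of each side of $\gamma$. Only $O(\Delta)$ of these rectangles contain a mark. So there are $\Omega(R/\Delta)$ consecutive strands, all with both ends in the middle of $\gamma$, which span a rectangle without marks.

Discard the $\Lambda$ outermost strands on each side. No curve in the remaining rectangle uses a virtual edge, since otherwise the face inside a vortex would lie in the original rectangle. Discarding more strands if necessary, we obtain a rectangle $\Pi$ with strands $S_1,\dots,S_m$, where $m=\Omega(R/\Delta)$ and $m\le R/100$. Its bottom and top sides are $S_1$ and $S_m$. Call a node \emph{interior} if its disc lies in $\Pi$. The strands $S_i$ with $\Lambda<i\le m-\Lambda$ use only interior nodes, and two of them are disjoint if their indices differ by more than $\Lambda$.

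Let $\delta$ be a curve in $\Pi$ from its left side to its right side, with $i$ and $j$ as in the claim. Its numbers of positive and negative crossings with $\Gamma_1$ differ by at most $m$. So its numbers of positive and negative crossings with $\Gamma$ differ by at most $m+|i-j|$ if it stays inside $C_{3R}$, and by at most $m+2R$ in any case. By the claim, it has at least $R/20$ crossings of each sign with $\Gamma$. Lemma~\ref{lem:dual} gives $\Omega(R/\Delta)$ disjoint paths of $\Gamma$ across $\Pi$ in each direction. From each of them we keep a subpath on interior nodes that crosses all $S_i$ with $\Lambda<i\le m-\Lambda$. We call these subpaths the \emph{transversals}.

\medskip\noindent\emph{Step 4: the mixer and its return.}
Subdivide each edge crossing $\gamma$ twice, once on each side of $\gamma$, so that strands start and end at new vertices. Delete from the Eulerian digraph $D_1$ all edges of curves in $\Pi$. What remains contains $m$ edge-disjoint paths from the ends of $S_1,\dots,S_m$ to their starts, and these paths avoid the interior nodes.

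Discard the paths that start or end at one of the $2\Lambda$ outermost strands. By Menger's theorem, the union of the others contains a linkage of order $\Omega(m/\Lambda)$ between the remaining ends and starts. Choose greedily a sublinkage $\mathcal R$ of order $n=\Omega(m/\Lambda^2)$ such that the strands at its first vertices have indices more than $\Lambda$ apart, and likewise for its last vertices. We may assume that there are at least $n$ transversals in each direction.

Let $M$ be the union of these strands and the transversals. It is a planar network drawn in $\Pi$, whose inputs are the last vertices of $\mathcal R$ and whose outputs are the first vertices of $\mathcal R$. The argument at the end of Lemma~\ref{lem:corridor} shows that $M$ is a mixer, and $\mathcal R$ is a return for it.

Suppose that the permutation defined by $\mathcal R$ contains a $z$-twist or a reversed $z$-twist, where $z$ is large in terms of $t'$. Link the $2z$ inputs involved to the $2z$ outputs involved within $M$. This linkage is crossed by all transversals. So by (U2) there is a $2z\times n$ grid minor whose rows have the same ends. Cut this grid into its left and right halves. The $2z$ paths of $\mathcal R$ join the halves so that, after reflecting one half if necessary, rows $2i-1$ and $2i$ are exchanged for every $i$.

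In both halves, contract rows $4i-2,\dots,4i+1$ into one row for each $i$. The exchanged pairs now give, alternately, an edge within a row and two crossing edges between consecutive rows. By (U3) there is a $K_{t'}$ minor, which contradicts Step~1. So Lemma~\ref{lem:perm} gives a monotone sublinkage of $\mathcal R$ of order $\Omega(n)$. Restricting the inputs and outputs of $M$ to its ends completes the proof.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:array}, the hypothesis of Lemma~\ref{lem:close} holds for some $w=pq\,2^{O(\sqrt{\log(pq)})}$. By Lemma~\ref{lem:find}, directed tree-width $O_t(w\log^{O(1)}w)$ gives a planar mixer of width $3\cdot10^6w$ with a monotone return in $D'$. So $D'$, and therefore $D$, contains a subdivision of $W_{p,q}$.\qed
\end{proof}

\subsection{The Lower Bound}

\begin{theorem}\label{thm:lower}
For all $p,q\ge2$ there is a planar digraph of directed tree-width at least $\lfloor pq/2\rfloor-1$ which does not contain $G_{p,q}$ as a butterfly minor.
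\end{theorem}
\begin{proof}
Let $n=\lfloor pq/2\rfloor$. Define $D$ like $G_{n,n}$, except that the first $n$ radial paths are directed outwards and the last $n$ inwards. A set $Z$ of fewer than $n$ vertices misses a concentric cycle, an outward path and an inward path. All concentric cycles that miss $Z$ therefore lie in one strong component of $D-Z$. These components form a haven of order $n$.

A directed cycle of $D$ is a simple closed curve which never moves backwards around the centre, so it winds around the centre exactly once. It therefore has $2n$ edges on concentric cycles, at most $n-1$ outward edges and at most $n-1$ inward edges. Its length is less than $4n\le2pq$. On the other hand, $G_{p,q}$ has a directed cycle of length $2pq$, which traverses all radial paths. Taking a butterfly minor does not increase the length of a longest directed cycle.\qed
\end{proof}

\section{The Erd\H{o}s-P\'osa Property in Minor-Closed Classes}

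The argument of~\cite{AKKW} turns a bound $w$ on the directed tree-width into a hitting set of size $k(w+1)$. We avoid the factor $k$ by the usual recursion on balanced separators.

\begin{theorem}\label{thm:ep}
Let $H$ be a strongly connected butterfly (topological) minor of a cylindrical grid (wall), and let $t$ be fixed. Every $K_t$-minor-free digraph contains $k$ disjoint butterfly (topological) models of $H$, or a set of at most $k\,2^{O(\sqrt{\log k})}$ vertices meeting all of them.
\end{theorem}
\begin{proof}
It suffices to consider minimal models, which are strongly connected. Suppose that $H$ is a minor of the grid or wall of order $q\ge2$. The wall $W_{kq,q}$ contains $k$ disjoint subdivisions of $W_{q,q}$. So by Theorem~\ref{thm:main} there is a function $g(\nu)=c'\nu\,2^{c'\sqrt{\log\nu}}$ such that a $K_t$-minor-free digraph with at most $\nu\ge1$ disjoint models has directed tree-width at most $g(\nu)-1$. This function is superadditive.

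Let $D$ have at most $\nu$ disjoint models, and let $X$ be a smallest set meeting all models. There is a set $Z$ of at most $g(\nu)$ vertices such that every strong component of $D-Z$ contains at most half of $X$. Otherwise the components containing more than half of $X$ would form a haven of too large an order.

Delete $Z$, and repeat this in every strong component that still contains a model, using its part of $X$. The components treated in one round are disjoint. So by superadditivity at most $g(\nu)$ vertices are deleted in each round. After $1+\log|X|$ rounds no model remains. Hence $|X|\le g(\nu)(1+\log|X|)$, which gives $|X|=O(g(\nu)\log g(\nu))$.\qed
\end{proof}

\section{Conclusion}

We have shown that, in every proper minor-closed class containing the planar graphs, the directed tree-width needed to force $G_{p,q}$ is $(pq)^{1+o(1)}$. We have also shown that in these classes the Erd\H{o}s-P\'osa functions of~\cite{AKKW} are almost linear.

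Two questions remain open. The first is whether the factor $2^{O(\sqrt{\log(pq)})}$ can be removed. It comes from the constant lost in each application of Lemma~\ref{lem:split}. The second is whether the exponent is two for general digraphs as well. Our proof does not address this case, since the height function depends on a drawing in the plane.

\end{document}
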